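\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\les}{\lesssim}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\Th}{\Theta}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\title{Generalized Carleson--Hunt estimates for spherical partial sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the spherical partial sums $S_R$ of Fourier integrals in $\R^n$, $n\ge2$, by means of angular averaging and angular regularity. We prove the Carleson--Hunt theorem for $S_R$ in the spaces $L^p_{|x|}L^2_\om$, in the sharp range $2n/(n+1)<p<2n/(n-1)$. In particular, for every $f\in L^2(\R^n)$, $S_Rf$ converges to $f$ in the mean on almost every sphere centered at the origin. The main step is a vector-valued Carleson theorem for the Hankel transform, with constants independent of the order. We also show that a logarithm of an angular derivative, with no radial regularity, suffices for convergence almost everywhere.
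\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper, we extend the Carleson--Hunt theorem to the spherical partial sums of Fourier integrals, in the spaces where the angular variable is measured in $L^2$. We obtain the full range of exponents in every dimension. The approach comes from the generalized Strichartz estimates of Jiang, Wang and Yu \cite{JWY}.

Let $n\ge 2$ and $\D=\sqrt{-\Delta}$. The spherical partial sums and their maximal function are
$$S_Rf(x)=(2\pi)^{-n}\int_{|\xi|\le R}e^{ix\cdot\xi}\hat f(\xi)\,d\xi,\qquad S_*f=\sup_{R>0}|S_Rf|.$$
On the line, $S_*$ is bounded on $L^p$ for $1<p<\infty$, by the theorems of Carleson \cite{Ca} and Hunt \cite{Hu}. In higher dimensions, Fefferman \cite{Fe} showed that even $S_1$ is unbounded on $L^p$ for $p\ne2$. Whether $S_*$ is bounded on $L^2(\R^n)$ is a classical problem.

Write $x=r\om$ with $\om\in\Sp^{n-1}$, let $\La_\om=\sqrt{1-\Delta_\om}$, and set
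$$\|f\|_{L^p_{|x|}L^2_\om}=\Big(\int_0^\infty\|f(r\,\cdot)\|^p_{L^2(\Sp^{n-1})}\,r^{n-1}dr\Big)^{1/p},\qquad p_\pm=\frac{2n}{n\mp1}.$$
Following \cite{St,SSW}, the paper \cite{JWY} recovers Strichartz estimates which fail in $L^p_x$ in two ways. One may average in $\om$. The estimate then reduces, through spherical harmonics, to bounds for Bessel kernels which must be \emph{uniform in the order}. Or one may pay with powers of $\La_\om$, starting from the local energy estimate. We apply both ideas to $S_R$. The table lists the relevant estimates for $S_Rf$, with $A=\{1\le|x|\le2\}$.

\begin{center}
Table 1. Estimates for the spherical partial sums.

\smallskip
\begin{tabular}{|lllll|}
\hline
Name & Left Norm & Data & Range of $p$ & No.\\
\hline
Fixed $R$ & $L^p_x$ & $f\in L^p$ & $p=2$ & (I)\\
Fixed $R$ & $L^p_{|x|}L^2_\om$ & $f\in L^p_{|x|}L^2_\om$ & $p_-<p<p_+$ & (II)\\
Maximal & $L^p_xL^\infty_R$ & $f\in L^p$, radial & $p_-<p<p_+$ & (III)\\
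Loc. maximal & $L^2_AL^\infty_R$ & $\log(2+\D)f\in L^p$ & $p=2$ & (IV)\\
G. maximal & $L^p_{|x|}L^\infty_RL^2_\om$ & $f\in L^p_{|x|}L^2_\om$ & $p_-<p<p_+$ & (V)\\
Loc. maximal & $L^2_AL^\infty_R$ & $\log(1+\La_\om)f\in L^p_{|x|}L^2_\om$ & $2\le p<p_+$ & (VI)\\
\hline
\end{tabular}
\end{center}

We recall the history briefly. Herz \cite{He} proved that $S_1$ is bounded on radial functions in $L^p$ exactly when $p_-<p<p_+$. This was extended in two directions. C\'ordoba \cite{Co} and Mockenhaupt \cite{Mo} removed the symmetry and proved (II); see also \cite{CRS}. Kanjin \cite{Ka} and Prestini \cite{Pr} kept the symmetry and proved the maximal estimate (III). For general functions, Carbery, Rubio de Francia and Vega \cite{CRV} obtained convergence along lacunary sequences of radii. Carbery and Soria \cite{CS} proved (IV) and the localization principle.

The estimate (V) contains both (II) and (III). For $p=2$ it is the case of the conjectured bound for $S_*$ in which the radius $R(x)$ depends only on $|x|$. The proofs of (III) replace the Bessel function $J_\nu(z)$ by a trigonometric function. This is accurate only for $z\gtrsim\nu^2$, so they give constants which grow with $\nu$. For $\nu\les z\les\nu^2$ the phase of $J_\nu$ is nonlinear, and near $z=\nu$ the amplitude is large. To the best of our knowledge, a bound uniform in $\nu$ has been open even for $p=2$ and a single harmonic.

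Our route to (V) and (VI) is as follows.
\begin{itemize}
\item Near the diagonal, we split the kernel at the length on which the curvature of the phase is first felt. Below this length the phase is linear in the \emph{space} variable. Above it, the phase is linear in the \emph{parameter} $\log R$, on blocks which are almost orthogonal. Each part reduces to the classical Carleson operator.
\item Away from the diagonal, the large amplitude loses a factor $2^{m/4}$ pointwise, while oscillation gains $2^{-m/4}$ in $L^2$. This accounts for the range $4/3<p<4$ in Theorem \ref{thm-hankel} below.
\item For (VI), we use the local energy estimate at frequencies below a power of $\La_\om$, and Carleson's theorem along rays above it.
\end{itemize}
Several ingredients are borrowed. Lommel's formula for the kernel is used as in \cite{Co,Ka,Pr}, and the Bessel bounds are of the type found in \cite{BC,Ol}. Splitting an oscillatory singular integral at the curvature scale goes back at least to \cite{RS}. The summation over blocks is in the spirit of \cite{RdF,PS}. Carleson theorems with nonlinear phases have been developed in \cite{Li,BDJST}, but we need only the classical one.

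Our main result is the following.

\begin{thm}[Generalized Carleson--Hunt Estimates]\label{thm-main}
Let $n\ge2$ and $\frac{2n}{n+1}<p<\frac{2n}{n-1}$. Then
\begin{equation}\label{est-main}
\Big\|\sup_{R>0}\|S_Rf(r\,\cdot)\|_{L^2_\om}\Big\|_{L^p(r^{n-1}dr)}\le C_{n,p}\|f\|_{L^p_{|x|}L^2_\om}.
\end{equation}
For every $f\in L^p_{|x|}L^2_\om$ and almost every $r>0$, we have $S_Rf(r\,\cdot)\to f(r\,\cdot)$ in $L^2(\Sp^{n-1})$ as $R\to\infty$.
\end{thm}

\begin{rem}
The range of $p$ is sharp, by Herz's theorem. Since $L^p\subset L^p_{|x|}L^2_\om$ for $p\ge2$, the convergence holds for all $f\in L^p(\R^n)$ with $2\le p<p_+$.
\end{rem}

We deduce Theorem \ref{thm-main} from an estimate for the Hankel partial sums
$$S^\nu_Rg(r)=\int_0^R\int_0^\infty\tau\sqrt{rr'}\,J_\nu(\tau r)J_\nu(\tau r')g(r')\,dr'\,d\tau,\qquad\nu\ge0.$$

\begin{thm}[Uniform Estimates for the Hankel Transform]\label{thm-hankel}
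Let $4/3<p<4$ and $-1/p<\gamma<1-1/p$. There is a constant $C$, depending only on $p$ and $\gamma$, such that
\begin{equation}\label{est-hankel}
\Big\|r^\gamma\Big(\sum_k\sup_{R>0}|S^{\nu_k}_Rg_k|^2\Big)^{1/2}\Big\|_{L^p(dr)}\le C\Big\|r^\gamma\Big(\sum_k|g_k|^2\Big)^{1/2}\Big\|_{L^p(dr)}
\end{equation}
for all finite families of orders $\nu_k\ge0$ and functions $g_k\in C_0^\infty(0,\infty)$.
\end{thm}

The case $p=2$, $\gamma=0$ gives a dimension-free form of the theorem of Kanjin and Prestini.

\begin{coro}\label{coro}
The constant $C_{n,2}$ in \eqref{est-main} can be taken independent of $n$. In particular, $\|S_*f\|_{L^2(\R^n)}\le C\|f\|_{L^2(\R^n)}$ for radial $f$, with an absolute constant.
\end{coro}

Finally, the average in $\om$ can be removed at a logarithmic cost.

\begin{thm}[Maximal Estimates with Angular Regularity]\label{thm-ang}
Let $n\ge2$ and $0\le\alpha<1$. Then
\begin{equation}\label{est-ang}
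\|S_*f\|_{L^2(A)}\le C_{n,\alpha}\big\|\langle x\rangle^{-\alpha/2}\log(1+\La_\om)f\big\|_{L^2},
\end{equation}
and $S_Rf\to f$ almost everywhere in $\R^n$ whenever the right side is finite. This is so if $\log(1+\La_\om)f\in L^p_{|x|}L^2_\om$ for some $2\le p<p_+$.
\end{thm}

\begin{rem}
We do not settle pointwise convergence for arbitrary $f\in L^2(\R^n)$. That would require removing either the angular average in \eqref{est-main} or the logarithm in \eqref{est-ang}.
\end{rem}

The rest of the paper has five parts. Section \ref{sec-red} derives Theorem \ref{thm-main} and Corollary \ref{coro} from Theorem \ref{thm-hankel}, and reduces the latter to two kernel estimates. These are proved in Sections \ref{sec-near} and \ref{sec-far}. Section \ref{sec-ang} contains the proof of Theorem \ref{thm-ang}, and the Appendix treats the Bessel functions.

\section{$L^p_{|x|}L^2_\om$ Maximal Estimates}\label{sec-red}

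\subsection{Proof of Theorem \ref{thm-main}}
Let $\{Y_{k,l}\}$ be an orthonormal basis of spherical harmonics, with $Y_{k,l}$ of degree $k$. Let $\mathcal D$ be the space of finite sums
\begin{equation}\label{expansion}
f(r\om)=r^{-\frac{n-1}2}\sum_{k,l}g_{k,l}(r)Y_{k,l}(\om),\qquad g_{k,l}\in C_0^\infty(0,\infty).
\end{equation}
By \cite[Chapter IV, Theorem 3.10]{SW}, for such $f$,
$$S_Rf(r\om)=r^{-\frac{n-1}2}\sum_{k,l}S_R^{\nu(k)}g_{k,l}(r)Y_{k,l}(\om),\qquad\nu(k)=k+\tfrac{n-2}2.$$
Take $\gamma=(n-1)(\frac1p-\frac12)$. The condition $-1/p<\gamma<1-1/p$ then reads $n|\frac1p-\frac12|<\frac12$. This is $p_-<p<p_+$, and it implies $4/3<p<4$. By orthogonality in $\om$, \eqref{est-hankel} gives \eqref{est-main} for $f\in\mathcal D$. When $p=2$ we have $\gamma=0$, and the constant does not depend on $n$.

The convolution kernel of $S_R$ is $O(\langle x\rangle^{-(n+1)/2})$, locally uniformly in $R$. Since $p<p_+$, H\"older's inequality shows that $S_Rf(x)$ is an absolutely convergent integral for $f\in L^p_{|x|}L^2_\om$. It is continuous in $(R,x)$, and depends continuously on $f$, locally uniformly in $(R,x)$. As $\mathcal D$ is dense, Fatou's lemma gives \eqref{est-main} in general. For $f\in\mathcal D$ we have $S_Rf\to f$ uniformly, so the convergence statement follows from \eqref{est-main} by density. This proves Theorem \ref{thm-main} and Corollary \ref{coro}. \qed

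\subsection{The kernel}
From here to the end of Section \ref{sec-far}, implicit constants depend only on $p$ and $\gamma$, and never on $\nu$. For $\nu\ge0$ let
$$\mu=\max(\nu,1),\qquad w(a)=J_\nu(\mu e^a),\qquad Q(a)=\mu^2e^{2a}-\nu^2.$$
Bessel's equation becomes $w''+Qw=0$. Put $W(a,b)=w(a)w'(b)-w'(a)w(b)$. With $r=e^x$, $r'=e^{x'}$ and $R=\mu e^y$,
$$\partial_yW(x+y,x'+y)=R^2(r^2-r'^2)J_\nu(Rr)J_\nu(Rr').$$
Integration in $y$ gives Lommel's formula
$$\int_0^R\tau J_\nu(\tau r)J_\nu(\tau r')\,d\tau=\frac{W(x+y,x'+y)}{r^2-r'^2}.$$

Let $\beta=\gamma+\frac1p-\frac12$, so that $\kappa:=\frac12-|\beta|>0$, and let $G(x)=e^{(\beta+1/2)x}g(e^x)$. Then $\|r^\gamma g\|_{L^p(dr)}=\|G\|_{L^p(\R)}$. Setting $a=x+y$ and $b=x'+y$, we find
$$e^{(\beta+1/2)x}S_R^\nu g(e^x)=\int K(a,b)G(x+b-a)\,db,\qquad K(a,b)=\frac{e^{\beta(a-b)}W(a,b)}{2\sinh(a-b)}.$$
For fixed $x$, the supremum over $R$ is a supremum over $a\in\R$.

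The behavior of $w$ is described by the quantities
\begin{gather*}
h=\mu^{-2/3},\qquad\si(a)=\min\{1,\max(|a|,h)\},\\
q(a)=\mu\,\si(a)^{1/2}e^{\max(a,0)},\qquad\la(a)=q(a)\si(a).
\end{gather*}
Here $\si$ is a regularized distance to the turning point and $q$ is the local frequency. Note that $\si$ is $1$-Lipschitz and that
\begin{equation}\label{lambda}
\la\ge(\si/h)^{3/2}\ge1.
\end{equation}
The next lemma is proved in the Appendix. We write $c_0=\sqrt{2/\pi}$.

\begin{lem}\label{lem-bessel}
The following hold uniformly in $\nu\ge0$.
\begin{enumerate}
\item[(a)] On $\R$, we have $|Q|\les q^2$ and $q^{1/2}|w|+q^{-1/2}|w'|\les1$.
\item[(b)] On $(-\infty,h]$, we have $q^{1/2}|w|+q^{-1/2}|w'|\les\la^{-1}$.
\item[(c)] On $[h,\infty)$, there is a primitive $\Th$ of $Q^{1/2}$ such that
$$\Th'\simeq q,\qquad\Th''\simeq q/\si,\qquad|\Th'''|\les q/\si^2,$$
$$w=c_0Q^{-1/4}\cos\Th+O(q^{-1/2}\la^{-1}),\quad w'=-c_0Q^{1/4}\sin\Th+O(q^{1/2}\la^{-1}).$$
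\end{enumerate}
\end{lem}

Split $K=K^0+K^1$, where $K^0$ is the part with $|a-b|\le\si(a)/8$, and let
$$T^i_\nu G(x)=\sup_{a\in\R}\Big|\int K^i(a,b)G(x+b-a)\,db\Big|,\qquad i=0,1.$$
Theorem \ref{thm-hankel} follows from the two estimates
\begin{align}
\|T^0_{\nu_k}G_k\|_{L^p_x\ell^2_k}&\les\|G_k\|_{L^p_x\ell^2_k},\qquad1<p<\infty,\label{key0}\\
\|T^1_{\nu_k}G_k\|_{L^p_x\ell^2_k}&\les\|G_k\|_{L^p_x\ell^2_k},\qquad4/3<p<4.\label{key1}
\end{align}
We may assume that the $G_k$ are real. The index $k$ is omitted in estimates which concern a single order.

\subsection{Two lemmas}
Cover $(0,\infty)$ by the intervals $[2^{-j},2^{1-j}]$ and $[j,j+1]$, $j\ge1$. For such an interval $I$, let $a_I$ be its left endpoint, $\si_I$ its length, and $I^*$ the concentric interval of twice the length. Let $\cI$ be the family of those $I$ with $a_I\ge2h$. It covers $[4h,\infty)$. For $I\in\cI$ put
$$q_I=q(a_I),\qquad\la_I=q_I\si_I\ge1,\qquad\rho_I=(\si_I/q_I)^{1/2}=\si_I\la_I^{-1/2}.$$
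Then $I^*\subset[h,\infty)$, and on $I^*$ we have $\si\simeq\si_I$, $q\simeq q_I$ and $\Th''\simeq\rho_I^{-2}$. Thus $\rho_I$ is the length on which the curvature of $\Th$ is felt.

\begin{lem}\label{lem-osc}
There are functions $\Omega_I\ge0$ with $\sum_{I\in\cI}\Omega_I(\eta)^2\les1$ and the following property. If $\psi$ is supported in $I^*$, $|\psi|+\si_I|\psi'|\le1$ and $|t|\le2\rho_I$, then
$$\Big|\int\psi(b)e^{i(\Th(b)+t\Th'(b)+\eta b)}\,db\Big|\les\rho_I\Omega_I(\eta),\qquad\eta\in\R.$$
\end{lem}

\begin{proof}
For a large absolute constant $C$, let $\Omega_I$ be the sum of $\la_I^{-1/2}$ and the characteristic function of $\{C^{-1}q_I\le|\eta|\le Cq_I\}$. From one interval to the next, $q_I$ and $\la_I$ increase by a factor of at least $\sqrt2$. Hence $\sum\Omega_I^2\les1$.

If $\la_I$ is bounded, the integral is $O(\si_I)=O(\rho_I\la_I^{-1/2})$. If $\la_I$ is large, Lemma \ref{lem-bessel}(c) gives
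$$(\Th+t\Th')'\simeq q_I,\qquad(\Th+t\Th')''\simeq\rho_I^{-2}\qquad\text{on }I^*.$$
By van der Corput's lemma \cite[Chapter VIII]{Ste}, the integral is always $O(\rho_I)$. When $|\eta|\notin[C^{-1}q_I,Cq_I]$, the first derivative test gives $O(q_I^{-1})=O(\rho_I\la_I^{-1/2})$.
\end{proof}

Let $M$ be the Hardy--Littlewood maximal operator on $\R$, and let $M_{p_0}G=(M|G|^{p_0})^{1/p_0}$. By \cite{FS}, $M_{p_0}$ is bounded on $L^p\ell^2$ if $1\le p_0<\min(p,2)$ and $p<\infty$. We also use the Carleson operator with truncations,
$$\cC g(u)=\sup_{\xi\in\R,\ \epsilon>0}\Big|\int_{|u-u'|>\epsilon}\frac{e^{i\xi u'}g(u')}{u-u'}\,du'\Big|.$$
For $1<s<\infty$ and $v\in A_s$, it is bounded on $L^s(v)$, with norm controlled by $s$ and the $A_s$ constant of $v$. This is the weighted Carleson--Hunt theorem \cite{HY} combined with Cotlar's inequality; see \cite{GMS}. For a bi-Lipschitz map $\varphi$ of $\R$ onto itself, write $\cC_\varphi F=\big(\cC(F\circ\varphi^{-1})\big)\circ\varphi$.

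\begin{lem}\label{lem-vec}
Let $1<p,s<\infty$. Let $\varphi_{k,z}$ be uniformly bi-Lipschitz maps, depending measurably on a point $z$ of a $\si$-finite measure space. Then
$$\|\cC_{\varphi_{k,z}}F_{k,z}\|_{L^p_x\ell^2_kL^s_z}\les_s\|F_{k,z}\|_{L^p_x\ell^2_kL^s_z}.$$
\end{lem}

\begin{proof}
A bi-Lipschitz change of variable preserves $A_s$, so the $\cC_{\varphi_{k,z}}$ are uniformly bounded on $L^s(v)$. Integration in $z$ gives the bound on $L^s_x(v)L^s_z$. By Rubio de Francia's extrapolation theorem for pairs of functions \cite{CMP}, the bound holds on $L^2_x(v)L^s_z$ for all $v\in A_2$. We sum in $k$ and extrapolate once more, from $2$ to $p$.
\end{proof}

\section{Estimates near the Diagonal}\label{sec-near}

In this section we prove \eqref{key0}. We write $\si,q,\la$ for the values at $a$. They are comparable to the values at $b$, since $|a-b|\le\si/8$.

\subsection{Removal of the amplitude}
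We have $W(a,a)=0$, and $|\partial_bW|\les q$ by Lemma \ref{lem-bessel}(a). So $|K^0|\les q$.

If $a<4h$, then $|W|\les\la^{-1}$. This follows from Lemma \ref{lem-bessel}(b) when $a\le h$, and from part (a) otherwise, because then $\la\simeq1$. If $a\ge4h$, then $b\ge h$ and $Q(a)/Q(b)=1+O(|a-b|/\si)$. So part (c) gives
$$W(a,b)=\tfrac2\pi\sin(\Th(a)-\Th(b))+O\big(|a-b|/\si+\la^{-1}\big).$$
Altogether, for $|a-b|\le\si/8$,
$$K^0(a,b)=1_{a\ge4h}\frac{\sin(\Th(a)-\Th(b))}{\pi(a-b)}+O\Big(\frac1\si+\min\Big(q,\frac1{\la|a-b|}\Big)\Big).$$
The majorant of the error is a decreasing function of $|a-b|$. Its integral over $|a-b|\le\si/8$ is $O(1+\la^{-1}(1+\log\la))=O(1)$. Hence the error contributes $O(MG(x))$.

It remains to treat the main term for $a\in I\in\cI$. We abbreviate $\rho=\rho_I$, and note that $\rho\le\si_I\le\si\le2\si_I$.

\subsection{Linearization in the space variable}
For $|a-b|\le\rho/8$ we have
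$$\Th(a)-\Th(b)=\Th'(a)(a-b)+O(|a-b|^2/\rho^2).$$
Replacing the phase by its linear part changes the kernel by $O(1/\rho)$. So this region contributes $O(\cC G(x)+MG(x))$, which is acceptable by Lemma \ref{lem-vec}. Since $G$ is real, the rest is bounded by $|N(a,x)|$, where
$$N(a,x)=\int_{\rho/8<|a-b|\le\si/8}\frac{e^{i\Th(b)}}{a-b}\,G(x+b-a)\,db.$$

\subsection{Linearization in the parameter}
Let $\phi_I=\rho^2\Th'$ on $I^*$, and extend it to a $C^1$ function on $\R$ which is affine on each side of $I^*$. Then $\phi_I'\simeq1$ and $|\phi_I''|\les1/\si_I$. Choose $0\le\chi_I\le1$ supported in $I^*$, equal to $1$ within distance $3\si_I/8$ of $I$, with $|\chi_I'|\les1/\si_I$.

Fix an even Schwartz function $\vartheta$ with $\hat\vartheta=1$ on $[-1,1]$ and $\hat\vartheta=0$ outside $[-2,2]$. Put $\vartheta_\rho=\rho^{-1}\vartheta(\cdot/\rho)$. For $z\in\R$, define $g_{I,z}$, $\varphi_{I,z}$ and $F_{I,z}$ by
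\begin{gather*}
g_{I,z}(\phi_I(b))=\chi_I(b)e^{i\Th(b)}G(b-z),\\
\varphi_{I,z}(x)=\phi_I(x+z),\qquad F_{I,z}=(\vartheta_\rho*g_{I,z})\circ\varphi_{I,z}.
\end{gather*}
The maps $\varphi_{I,z}$ are uniformly bi-Lipschitz, and $|g_{I,z}\circ\varphi_{I,z}|\le|G|$. Therefore
\begin{equation}\label{F-pointwise}
|F_{I,z}(x)|\les(Mg_{I,z})(\varphi_{I,z}(x))\les MG(x).
\end{equation}

\begin{lem}\label{lem-lin}
If $a\in I$ and $|z-(a-x)|\le\rho/8$, then
$$|N(a,x)|\les\cC_{\varphi_{I,z}}F_{I,z}(x)+MG(x).$$
\end{lem}

\begin{proof}
Let $t=a-x-z$, $a'=a-t=x+z$ and $b'=b-t$. In the integral defining $N$ we have $\chi_I(b')=1$ and $G(x+b-a)=G(b'-z)$. Write
$$\Th(b'+t)=\Th(b')+t\Th'(b')+\mathcal R(b').$$
Then $|\mathcal R'|\les t^2q_I/\si_I^2\les1/\si_I$. Replacing $\mathcal R(b')$ by the constant $\mathcal R(a')$ thus changes the kernel by $O(1/\si_I)$, at a cost $O(MG(x))$.

Next put $u=\phi_I(a')$, $u'=\phi_I(b')$ and $\xi=t/\rho^2$. We have
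$$t\Th'(b')=\xi u',\qquad|\xi|\le\frac1{8\rho},\qquad\frac{\phi_I'(b')}{u-u'}=\frac1{a'-b'}+O\Big(\frac1{\si_I}\Big).$$
We may replace the domain of integration by $\{|u-u'|>\rho\}$, keeping the factor $\chi_I$. This affects only points with $|a'-b'|\simeq\rho$ or $|a'-b'|\simeq\si_I$, and again costs $O(MG(x))$. Hence, with $g=g_{I,z}$ and $H_\rho(u)=u^{-1}1_{|u|>\rho}$,
$$|N(a,x)|\le\big|H_\rho*(e^{i\xi\cdot}g)(u)\big|+CMG(x).$$

Split $g=\vartheta_\rho*g+g^\sharp$. The first part contributes at most $\cC(\vartheta_\rho*g)(u)$, which equals $\cC_{\varphi_{I,z}}F_{I,z}(x)$. For the second, let $\tilde H=(\mathrm{p.v.}\,u^{-1})*\vartheta_{4\rho}$, so that
$$|H_\rho(u)-\tilde H(u)|\les\rho/(\rho^2+u^2).$$
The Fourier transform of $\tilde H$ is supported in $[-\frac1{2\rho},\frac1{2\rho}]$, while that of $e^{i\xi\cdot}g^\sharp$ vanishes on $[-\frac7{8\rho},\frac7{8\rho}]$. So $\tilde H*(e^{i\xi\cdot}g^\sharp)=0$. Since $|g^\sharp|\le|g|+|\vartheta_\rho|*|g|$, it follows that $|H_\rho*(e^{i\xi\cdot}g^\sharp)(u)|\les Mg(u)$. We conclude by \eqref{F-pointwise}.
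\end{proof}

\subsection{Summation over the blocks}
Let $L^s_{I,z}$ denote the norm $(\sum_{I\in\cI}\int|\cdot|^s\,dz/\rho_I)^{1/s}$. After we enumerate $\cI$ and rescale $z$, the underlying measure space is the same for every order $\nu$. Lemma \ref{lem-lin} holds for all $z$ in an interval of length $\rho_I/4$. Therefore, for any $1<s<\infty$,
\begin{equation}\label{N-bound}
\sup_{I\in\cI}\,\sup_{a\in I}|N(a,x)|\les\|\cC_{\varphi_{I,z}}F_{I,z}(x)\|_{L^s_{I,z}}+MG(x).
\end{equation}

We claim that
\begin{equation}\label{F-L2}
\|F_{I,z}\|_{L^2_xL^2_{I,z}}\les\|G\|_{L^2}.
\end{equation}
Indeed, $\|F_{I,z}\|^2_{L^2_x}\les\int_{|\xi|\le2/\rho_I}|\hat g_{I,z}(\xi)|^2\,d\xi$, and
$$\hat g_{I,z}(\xi)=\int\chi_I(b)\phi_I'(b)\,e^{i(\Th(b)-\xi\rho_I^2\Th'(b))}\,G(b-z)\,db.$$
As a function of $z$ this is a convolution. Plancherel's theorem and Lemma \ref{lem-osc}, with $t=-\xi\rho_I^2$, give
$$\int|\hat g_{I,z}(\xi)|^2\,dz\les\rho_I^2\int\Omega_I^2|\hat G|^2\,d\eta,\qquad|\xi|\le2/\rho_I.$$
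We integrate in $\xi$, divide by $\rho_I$ and sum over $I$. This proves \eqref{F-L2}.

Now consider the linear map $(G_k)\mapsto(F_{k,I,z})$. By \eqref{F-L2}, it is bounded from $L^2\ell^2$ to $L^2_x\ell^2_kL^2_{I,z}$. By \eqref{F-pointwise}, it is bounded from $L^{p_1}\ell^2$ to $L^{p_1}_x\ell^2_kL^\infty_{I,z}$ for every $1<p_1<\infty$. Interpolation in mixed norm spaces \cite{BP} gives, for each $1<p<\infty$, an exponent $2\le s<\infty$ such that
$$\|F_{k,I,z}\|_{L^p_x\ell^2_kL^s_{I,z}}\les\|G_k\|_{L^p\ell^2}.$$
Together with \eqref{N-bound} and Lemma \ref{lem-vec}, this proves \eqref{key0}.

\section{Estimates away from the Diagonal}\label{sec-far}

In this section we prove \eqref{key1}. Here $|a-b|>\si(a)/8$, and we set
$$E(a,b)=\frac{e^{-\kappa|a-b|}}{\min(|a-b|,1)}\Big(\frac{\si(a)}{\si(b)}\Big)^{1/4}\,1_{|a-b|>\si(a)/8}.$$

\subsection{The terms which need no cancellation}
Fix $4/3<p_0<\min(p,2)$. Since $p_0'<4$ and $\si(b)^{-1/4}\le1+|b|^{-1/4}$, H\"older's inequality gives, for every $L>0$,
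$$\int_{|a-b|\le2L}\si(b)^{-1/4}|G(x+b-a)|\,db\les L\min(L,1)^{-1/4}M_{p_0}G(x).$$
Summing over dyadic $L\ge\si(a)/16$, we get
\begin{equation}\label{E-bound}
\sup_a\int E(a,b)|G(x+b-a)|\,db\les M_{p_0}G(x).
\end{equation}
So any part of $K^1$ which is $O(E)$ satisfies \eqref{key1}.

We have the elementary bounds
\begin{equation}\label{ratio}
\frac{e^{\beta(a-b)}}{|\sinh(a-b)|}\les\frac{e^{(|\beta|-1)|a-b|}}{\min(|a-b|,1)},\qquad\Big(\frac{q(a)}{q(b)}\Big)^{\pm\frac12}\le\Big(\frac{\si(a)}{\si(b)}\Big)^{\pm\frac14}e^{\frac{|a-b|}2}.
\end{equation}
By Lemma \ref{lem-bessel}(a), the term $w'(a)w(b)$ of $W$ contributes $O(E)$ to $K^1$. The term $w(a)w'(b)$ contributes $O\big((\si(b)/\si(a))^{1/2}E\big)$.

Let $\delta=\delta(a)$ be the power of $2$ with $\delta/2<\si(a)\le\delta$. If $\delta>1/8$, the second term is also $O(E)$. So we assume $\delta\le1/8$. Then $|a|\le\delta$ and $h\le\delta$.

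Take a smooth partition of unity $\{\zeta_I\}$ on $(0,\infty)$, with $\zeta_I$ supported in $I^*$ and $|\zeta_I^{(j)}|\les\si_I^{-j}$ for $j\le2$. Let $\zeta^\delta=\sum_{\si_I\ge8\delta}\zeta_I$. All intervals in this sum belong to $\cI$. Moreover $\zeta^\delta(b)=0$ for $b\le4\delta$, and $\zeta^\delta(b)=1$ for $b\ge10\delta$. Write
$$w'(b)=-c_0\zeta^\delta(b)Q(b)^{1/4}\sin\Th(b)+e(b).$$

The remainder $e$ contributes $O(E)$. If $|b|\le10\delta$, this is because $|e|\les q^{1/2}$ and $\si(b)\les\si(a)$. If $|b|>10\delta$, then $|e|\les q^{1/2}\la^{-1}$ by Lemma \ref{lem-bessel}(b) and (c). In this case \eqref{lambda} gives $\la(b)\ge(\si(b)/h)^{1/2}\ge(\si(b)/\si(a))^{1/2}$, which absorbs the extra factor.

\subsection{The turning point}
On the support of $\zeta^\delta$, the condition $|a-b|>\si(a)/8$ holds automatically. Also $|w(a)|\les(\mu\delta^{1/2})^{-1/2}$. Let $m\ge3$, and let $I\in\cI$ be such that $\delta=2^{-m}\si_I\ge h$. For $|a|\le\delta$ define
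\begin{gather*}
\Phi_{I,m}(a,x)=\int\psi(a,b)e^{i\Th(b)}G(x+b-a)\,db,\\
\psi(a,b)=\frac{\zeta_I(b)Q(b)^{1/4}}{(\mu\delta^{1/2})^{1/2}}\,\frac{e^{\beta(a-b)}}{\sinh(a-b)},
\end{gather*}
and let
$$A_mG(x)=\sup_I\ e^{\kappa a_I/2}\sup_{|a|\le2^{-m}\si_I}|\Phi_{I,m}(a,x)|.$$
The intervals of any given length satisfy $\sum e^{-\kappa a_I/2}\les1$. So the reductions above show that
\begin{equation}\label{T1}
T^1_\nu G\les M_{p_0}G+\sum_{m\ge3}A_mG.
\end{equation}

\begin{lem}\label{lem-Am}
We have $A_mG\les2^{m/4}MG$ and $\|A_mG\|_{L^2}\les2^{-m/4}\|G\|_{L^2}$.
\end{lem}

\begin{proof}
On the support of $\psi$ we have $b-a\simeq a_I$. By \eqref{ratio},
$$|\psi|\les B:=2^{m/4}\si_I^{-1}e^{-\kappa a_I},$$
and each of the first two derivatives of $\psi$ costs a factor $1/\si_I$. Thus $|\Phi_{I,m}|\les Ba_IMG(x)$. As $a_I/\si_I\les e^{\kappa a_I/2}$, the first bound follows.

For the second, note that $\partial_a\Phi_{I,m}$ has the same form as $\Phi_{I,m}$, with the amplitude
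$$\tilde\psi=(\partial_a+\partial_b)\psi+i\Th'\psi,\qquad|\tilde\psi|+\si_I|\partial_b\tilde\psi|\les q_IB.$$
Plancherel's theorem in $x$ and Lemma \ref{lem-osc}, with $t=0$, give
$$\|\Phi_{I,m}(a,\cdot)\|_{L^2}^2+q_I^{-2}\|\partial_a\Phi_{I,m}(a,\cdot)\|^2_{L^2}\les B^2\rho_I^2\int\Omega_I^2|\hat G|^2\,d\eta.$$
Since $\delta q_I\ge\mu\delta^{3/2}\ge1$, the one-dimensional Sobolev inequality gives
$$\sup_{|a|\le\delta}|\Phi_{I,m}|^2\les q_I\int_{-\delta}^\delta\big(|\Phi_{I,m}|^2+q_I^{-2}|\partial_a\Phi_{I,m}|^2\big)\,da.$$
Finally, $\delta q_IB^2\rho_I^2=\delta\si_IB^2=2^{-m/2}e^{-2\kappa a_I}$. Therefore
$$\|A_mG\|^2_{L^2}\les2^{-m/2}\sum_I\int\Omega_I^2|\hat G|^2\,d\eta\les2^{-m/2}\|G\|_{L^2}^2.\qedhere$$
\end{proof}

By Lemma \ref{lem-Am}, the map $(G_k)\mapsto(A_mG_k)$ has norm $O(2^{-m/4})$ on $L^2\ell^2$. It has norm $O(2^{m/4})$ on $L^{p_1}\ell^2$ for every $1<p_1<\infty$. Since $|\frac1p-\frac12|<\frac14$, we can choose $p_1$ and $0\le\theta<\frac12$ with $\frac1p=\frac{1-\theta}2+\frac\theta{p_1}$. We linearize the suprema and interpolate. The norm on $L^p\ell^2$ is then $O(2^{-m(1-2\theta)/4})$, which is summable in $m$. By \eqref{T1}, this proves \eqref{key1} and completes the proof of Theorem \ref{thm-hankel}. \qed

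\section{Pointwise Convergence with Angular Regularity}\label{sec-ang}

In this section we prove Theorem \ref{thm-ang}. Constants may now depend on $n$ and $\alpha$. We use the local energy estimate
\begin{equation}\label{LE}
\|e^{it\D}f\|_{L^2(\R\times\{|x|\le2\})}\les\|f\|_{L^2},
\end{equation}
which is a consequence of the trace lemma; see \cite[Sections 1 and 7.2]{JWY}. Let $E_\tau f=\partial_\tau S_\tau f$, so that $e^{it\D}f=\int_0^\infty e^{it\tau}E_\tau f\,d\tau$. By Plancherel's theorem in $t$, \eqref{LE} implies
\begin{equation}\label{LE2}
\int_0^\infty\|E_\tau f\|^2_{L^2(A)}\,d\tau\les\|f\|_{L^2}^2.
\end{equation}

\subsection{The unweighted estimate}
We first show that
\begin{equation}\label{unweighted}
\|S_*f\|_{L^2(A)}\les\|\log(1+\La_\om)f\|_{L^2}.
\end{equation}
By density we may take $f$ as in \eqref{expansion}. Let $c_{k,l}(\tau)=\int\sqrt{\tau r}J_{\nu(k)}(\tau r)g_{k,l}(r)\,dr$. Then $\sum\|c_{k,l}\|_{L^2}^2=\|f\|_{L^2}^2$ and
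$$E_\tau f(r\om)=r^{-\frac{n-1}2}\sum_{k,l}\sqrt{\tau r}\,J_{\nu(k)}(\tau r)\,c_{k,l}(\tau)Y_{k,l}(\om).$$
Let $\La_k\ge1$ be the eigenvalue of $\La_\om$ on $Y_{k,l}$. Split $f=f^\flat+f^\sharp$ according to whether $\tau\le\La_k^8$ or $\tau>\La_k^8$.

For $f^\flat$ we follow the argument for (IV) in \cite{CS}. The functions $(S_{j+1}-S_j)f^\flat$, $j\ge0$, are orthogonal. The Rademacher--Menshov inequality gives
$$\Big\|\sup_{j\in\mathbb N}|S_jf^\flat|\Big\|_{L^2}\les\|\log(2+\D)f^\flat\|_{L^2}\les\|\log(1+\La_\om)f\|_{L^2}.$$
For $j\le R\le j+1$ we have
$$|S_Rf^\flat-S_jf^\flat|^2\le\int_0^\infty|E_\tau f^\flat|^2\,d\tau,$$
and the right side is controlled on $A$ by \eqref{LE2}.

For $f^\sharp$, recall that $\mathcal J(z)=\sqrt zJ_\nu(z)$ solves $\mathcal J''+\mathcal J=(\nu^2-\frac14)z^{-2}\mathcal J$. Take $\nu=\nu(k)$, so that $|\nu^2-\frac14|\les\La_k^2$. Gronwall's inequality, applied from $z=\infty$, gives
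$$\mathcal J(z)=c_0\cos\big(z-\tfrac{\nu\pi}2-\tfrac\pi4\big)+O(\La_k^2/z),\qquad z\ge\La_k^2.$$
For $1\le r\le2$ and $\tau>\La_k^8$, the error at $z=\tau r$ is $O(\tau^{-3/4})$. Hence
$$r^{\frac{n-1}2}E_\tau f^\sharp(r\om)=\sum_\pm e^{\pm i\tau r}H_\pm(\tau,\om)+e(\tau,r,\om),$$
where all terms vanish for $\tau<1$, and
$$\|H_\pm\|_{L^2_\tau L^2_\om}\les\|f\|_{L^2},\qquad\|e(\tau,r,\cdot)\|_{L^2_\om}\les\tau^{-3/4}\|c_{k,l}(\tau)\|_{\ell^2_{k,l}}.$$
For each fixed $\om$, Carleson's theorem bounds $\sup_R|\int_0^Re^{\pm i\tau r}H_\pm\,d\tau|$ in $L^2_r$ by $C\|H_\pm(\cdot,\om)\|_{L^2_\tau}$. By the Minkowski and Cauchy--Schwarz inequalities, $\int_1^\infty|e|\,d\tau$ is bounded in $L^2(A)$ by $C\|f\|_{L^2}$. This proves \eqref{unweighted}.

\subsection{Proof of Theorem \ref{thm-ang}}
Suppose that $f\in C_0^\infty$ is supported in $|x|\ge B\ge4$. We have
$$S_Rf=\frac1\pi\int_\R\frac{\sin Rt}t\cos(t\D)f\,dt.$$
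By finite speed of propagation, $\cos(t\D)f$ vanishes on $A$ for $|t|\le B/2$. The Cauchy--Schwarz inequality in $t$ and \eqref{LE} give the localization estimate of \cite{CS},
\begin{equation}\label{loc}
\|S_*f\|_{L^2(A)}\les B^{-1/2}\|f\|_{L^2}.
\end{equation}
By density, it holds for all $f\in L^2$ with this support.

Now decompose a general $f$ into its restrictions to $|x|<4$ and to the shells $2^j\le|x|<2^{j+1}$, $j\ge2$. Radial cutoffs commute with $\La_\om$. We apply \eqref{unweighted} to the first piece and \eqref{loc} to the others. Since $\sum_j2^{-j(1-\alpha)/2}<\infty$, we obtain \eqref{est-ang}.

The space $\mathcal D$ is dense for the norm on the right of \eqref{est-ang}, so $S_Rf\to f$ almost everywhere on $A$. Dilations preserve the finiteness of this norm, which gives convergence almost everywhere in $\R^n$. Finally, let $2\le p<p_+$. H\"older's inequality shows that $L^p_{|x|}L^2_\om\subset L^2(\langle x\rangle^{-\alpha}dx)$ for $n(1-2/p)<\alpha<1$. \qed

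\section{Appendix}
We prove Lemma \ref{lem-bessel} by the Liouville--Green method; compare \cite{Ol}. The bound $|Q|\les q^2$ is immediate from the definitions, and the rest of (a) follows from (b) and (c).

\subsection{The oscillatory region}
On $[h,\infty)$ we have $Q\simeq q^2$ and $Q'\simeq Q''\simeq q^2/\si$. This gives the stated bounds for the derivatives of any primitive $\Th$ of $Q^{1/2}$. Regard $v=Q^{1/4}w$ as a function of $\Th$. It solves
$$v_{\Th\Th}+v=\varepsilon v,\qquad\varepsilon=\frac{Q''}{4Q^2}-\frac{5Q'^2}{16Q^3}=O(\la^{-2}).$$
Thus $V=e^{-i\Th}(v-iv_\Th)$ satisfies $|V'|\le|\varepsilon|\Th'|V|$, and
$$\int_a^\infty|\varepsilon|\Th'\,db\les\int_a^\infty\frac{db}{q\si^2}\les\frac1{\la(a)}\le1.$$
By Gronwall's inequality, $V$ has a limit $V_\infty$ at $+\infty$, and $V=V_\infty+O(|V_\infty|/\la)$. The classical asymptotics of $\sqrt zJ_\nu(z)$ for fixed $\nu$ show that $|V_\infty|=c_0$. We choose the additive constant in $\Th$ so that $V_\infty=c_0$. Then
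$$v=c_0\cos\Th+O(\la^{-1}),\qquad v_\Th=-c_0\sin\Th+O(\la^{-1}).$$
Since $w'=Q^{1/4}v_\Th-\frac{Q'}{4Q}w$ and $Q'/Q\simeq q/\la$, this proves (c).

\subsection{The remaining region}
If $\nu<1$, then $q\simeq\la\simeq1$ on $(-\infty,h]$, and (b) follows from the power series of $J_\nu$. So let $\nu\ge1$.

On $[-h,h]$ we have $q\simeq1/h$, $\la\simeq1$ and $|Q|\les h^{-2}$. Part (c) at $a=h$ and Gronwall's inequality give $|w|+h|w'|\les h^{1/2}$ there, which is (b).

For $a<0$ we have $w''=|Q|w$, and $w$ behaves like a positive multiple of $e^{\nu a}$ at $-\infty$. Hence $w$ is positive, increasing and convex on $(-\infty,0)$. The function $w'^2+Qw^2$ vanishes at $-\infty$ and has derivative $Q'w^2\ge0$. So $w'\ge|Q|^{1/2}w$. For $a\le-h$ we have $\int_a^{-h}|Q|^{1/2}\ge c\la(a)-C$. Therefore
$$w(a)\les h^{1/2}e^{-c\la(a)},\qquad a<0.$$
By convexity, for $a\le-h$,
$$w'(a)\le\frac{2w(a/2)}{|a|}\les\si(a)^{-1}h^{1/2}e^{-c'\la(a)}.$$
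Since $h^{1/2}\le\si^{1/2}=q^{-1/2}\la^{1/2}$ and $\si^{-1}=q/\la$, these two bounds give (b). \qed

\end{document}
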